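# Minimum magnon linewidths in solids with long-range correlated defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sharpness of magnons in a real magnet depends on how its defects are arranged. This dependence has been obtained from finite supercells or from expansions in weak or dilute disorder, and neither controls an infinite solid with strong defects at finite concentration. Here, we prove lower bounds on the magnon linewidth in this regime, for defects generated by a Gaussian field with correlations decaying as $r^{-\alpha}$. First, we remove a basis ambiguity from paraunitary unfolding and obtain a spectral function with a well-defined infinite-volume limit. Then, we show for any magnetic order that a line which shifts with defect concentration must have a minimum width. Finally, for collinear ferromagnets and ferrimagnets, we prove that the golden-rule scaling laws are non-perturbative lower bounds at long wavelengths. For $1/r$-correlated defects the width is at least of order $k^3\ln(1/k)$, against the established $k^5$ for uncorrelated ones. The sharpening by $1/r$-correlated vacancies recently found in supercells therefore gives way to broadening at long wavelengths.

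## INTRODUCTION

Vacancies and substitutions shorten the life of magnons even at zero temperature. Irradiation and processing often leave these defects correlated over many lattice spacings, so it is important to know whether such correlations sharpen or blur the magnon bands.

Early scattering theory found that independent defects damp a ferromagnetic magnon of small wavevector $k$ at a rate proportional to $k^5$ [2], a law later supported by simulations of strongly diluted magnets [3]. The energy of the same magnon was related to the static response of the disordered lattice [4]. Simulations with compact nanoclusters found broader long-wavelength lines [5]. For power-law correlations, modified damping laws have been studied for phonons and scalar waves [6,7], and the loss of coherence has been derived rigorously when the fluctuations are weak [8,9]. At finite contrast, homogenization theory guarantees that long waves survive for some minimum time [10,11], but it does not show that they decay.

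Most recently, Moorhouse, Barker and Simoncelli [1] introduced a paraunitary unfolding procedure for arbitrary magnetic order and applied it to 1331-atom cells of iron. At two wavevectors deep inside the Brillouin zone (BZ), they found lines two to three times narrower for $1/r$-correlated vacancies than for uncorrelated ones. A cell of this size cannot represent the tail of a power law, and a vacancy is not a weak perturbation. The effect of such correlations in the infinite solid has thus remained open.

In this work, we address it with inequalities that require no expansion in the strength or concentration of the defects. We define an unambiguous unfolded spectral function, bound its width from below for any magnetic order, and then obtain finer long-wavelength bounds for every decay exponent. The starting idea, that a finite region has a fluctuating composition, is that of the Harris criterion [12], its extension to correlated disorder [13], and its rigorous form [14]. The exponents we obtain are those suggested by perturbation theory. What is new, to our knowledge, is the proof that strong defects cannot give narrower lines.

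**Correlated defects in an infinite solid**

We label cells by $\mathbf x\in\mathbb Z^3$ and fix units of length and energy. Each cell contains finitely many sites and carries a defect label $\sigma_{\mathbf x}\in\{0,1\}$. As in Ref. [1], defects occupy the extrema of a correlated noise field:

$$\sigma_{\mathbf x}=1\quad\text{if and only if}\quad g_{\mathbf x}+\xi_{\mathbf x}+s>0. \tag{1}$$

The $\xi_{\mathbf x}$ are independent standard normal variables. The field $g$ is independent of them, and is stationary, centered and Gaussian with covariance $R$. Its integrable power spectrum obeys

$$\tilde R(\mathbf q)\ge a|\mathbf q|^{\alpha-3},\qquad a>0,\quad 0<\alpha\le3, \tag{2}$$

throughout the BZ. Given $g$, the labels are independent and equal one with probability $F(g_{\mathbf x}+s)$, where $F$ is the standard normal distribution function. The threshold $s$ sets the concentration. For $\alpha<3$, a spectrum proportional to $|\mathbf q|^{\alpha-3}$ gives a defect pair correlation that decays as $r^{-\alpha}$. The $1/r$ case is $\alpha=1$, and uncorrelated defects correspond to $\alpha=3$. We write $\mathbb E$ for the disorder average.

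The linear spin-wave Hamiltonian is $\frac12\Psi^\dagger M\Psi$, where $\Psi$ is the Nambu vector. With $\Phi$ the para-identity, its modes satisfy [15]

$$\Phi M\mathcal T_n=E_n\mathcal T_n,\qquad \mathcal T_n^\dagger\Phi\mathcal T_n=\operatorname{sgn}E_n .$$

We make one assumption throughout.

**(H1)** For every configuration, $M\ge0$ and $M$ has a fixed finite range. Its elements are translation-covariant functions of the labels within a fixed distance.

This allows vacancies, canting, anisotropy, and moments and exchange that depend on the local environment. It implies $\|M\|\le W$ for some constant $W$.

## RESULTS

**Energy-weighted paraunitary unfolding**

Ref. [1] normalizes each paraunitary eigenvector by its Euclidean norm. The resulting spectrum can depend on the choice of eigenvectors. Consider a pristine two-cell supercell whose symmetric and antisymmetric modes are degenerate, with squared Euclidean norms $\nu>1$ and $1$. In this basis the total weight unfolded to $\mathbf k=0$ is $1$. The normalized sum and difference of the two modes form an equally valid paraunitary basis, in which the total is $2\nu/(1+\nu)$. An arbitrarily weak perturbation can select the second basis.

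We therefore normalize by the energy. Let $u_{\mathbf k}(\mathbf x)=e^{i\mathbf k\cdot\mathbf x}u(\mathbf x)$, where the Nambu vector $u(\mathbf x)$ may depend on nearby labels and $|u|\le u_{\max}$. Examples are a pristine Bloch mode and a transverse spin component. We define

$$A_{\mathbf k}(E)=\sum_n Z_n\,\delta(E-E_n),\qquad Z_n=\frac{|E_n|\,|u_{\mathbf k}^\dagger\Phi\mathcal T_n|^2}{u_{\mathbf k}^\dagger Mu_{\mathbf k}}, \tag{3}$$

summing over both signs of $E_n$ and placing any remaining weight at $E=0$. This is the usual energy-weighted inelastic intensity, normalized by its sum rule. We show in the Methods that it is a probability distribution, and that for every polynomial $f$

$$\int f(E)A_{\mathbf k}(E)\,dE=\frac{u_{\mathbf k}^\dagger Mf(\Phi M)u_{\mathbf k}}{u_{\mathbf k}^\dagger Mu_{\mathbf k}}. \tag{4}$$

Equation (4) involves no eigenvectors and remains valid with Goldstone modes. Polynomial expansions of this kind are already used to compute structure factors [16]. Here we use their locality, which also implies that $A_{\mathbf k}$ converges to a non-random limit as the supercell grows. All results below concern the infinite solid.

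**Line shifts & minimum linewidth**

To avoid assuming a line shape, we use quantiles. Let $E_p$ be the lowest energy at which the cumulative weight of $A_{\mathbf k}$ reaches $p$. For fixed levels $0<p_-<p<p_+<1$, the position of the line is $E_p$ and its width is $\Gamma=E_{p_+}-E_{p_-}$. With levels $\frac14,\frac12,\frac34$, these are the center and the full width at half maximum of a Lorentzian. If a line carries only part of the weight, the levels are chosen inside it.

Consider a concentration window $s_0\le s\le s_1$ of length $\Delta s$. Let $\Delta E$ be the distance between the line positions at its two ends, and $\Gamma_{\max}$ the supremum of the width over the window. Let $\bar M>0$ be the value of $u_{\mathbf k}^\dagger Mu_{\mathbf k}$ per cell, and let $\kappa=\sup_s Wu_{\max}^2/\bar M$.

**Theorem 1.** *Assume (H1) and $\alpha<2$. At every wavevector and for any magnetic order,*

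$$\Gamma_{\max}\ \ge\ \frac1C\,\min\left\{\Delta E,\ \left[\frac{a}{\kappa W^{\alpha}}\left(\frac{\Delta E}{\Delta s}\right)^2\right]^{1/(2-\alpha)}\right\}, \tag{5}$$

*where $C$ depends only on $\alpha$, the three levels, and the ranges of $M$ and $u$.*

Physically, a magnon of width $\Gamma$ explores a region of size $L\lesssim W/\Gamma$. The composition of that region fluctuates by an amount of order $L^{-\alpha/2}$, and the magnon energy fluctuates with it. For $\alpha<2$, a line that is too narrow would be inconsistent with these fluctuations.

Slow magnons explore a smaller region, which strengthens the bound. Consider a collinear ferromagnet that conserves magnon number, and use the quartiles of the ordinary, unweighted spectral function of the transverse spin. Suppose the line positions at the ends of the window behave as $D_0k^2$ and $D_1k^2$, with positive stiffnesses $D_0\ne D_1$. Then, for small $k$,

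$$\Gamma_{\max}\ \ge\ b\,k^{(4-\alpha)/(2-\alpha)}, \tag{6}$$

with $b>0$ independent of $k$. Vacancy clusters of any size and shape are allowed. For $\alpha=1$, every window across which the stiffness changes contains a concentration with linewidth at least of order $k^3$.

**Long-wavelength scaling laws**

We now obtain bounds at a fixed concentration and for all $\alpha$. We consider collinear magnets with isotropic exchange and a net moment. In terms of the signed spins $N_i=S_i^z$ and the tilts $\psi_i=S_i^+/S_i^z$, the modes obey

$$K\psi=EN\psi,\qquad \psi^\dagger K\psi=\tfrac12\sum_{ij}J_{ij}N_iN_j|\psi_i-\psi_j|^2, \tag{7}$$

where $N$ is the diagonal matrix of the $N_i$. A vacant site has $N_i=0$, and we attach it to one nearby atom by a single bond in $K$. Its tilt then follows that atom, so the physical modes are unchanged. Let $\nabla\psi$ list the tilt differences between sites in the same or adjacent cells.

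**(H2)** There is $\lambda>0$ such that $K\ge\lambda\nabla^\dagger\nabla$ and $N+K/\lambda\ge\lambda$ for every configuration.

In words, defects neither sever the exchange network nor cancel the net moment of a large region. This holds for substitutions of any strength in a ferromagnet with positive spins and couplings. It also holds if a labeled site of such a ferromagnet is left vacant only when no other label is nearby. Finally, it holds for the CsCl ferrimagnet of Ref. [1] with any set of vacancies on its A sublattice (see Methods).

Let $e_{\mathbf k}$ be the tilt equal to $e^{i\mathbf k\cdot\mathbf x}$ on every site of cell $\mathbf x$, and let $m$ be the mean net spin per cell. The transverse susceptibility per cell is

$$\chi(\mathbf k,z)=\big\langle Ne_{\mathbf k},(K-zN)^{-1}Ne_{\mathbf k}\big\rangle=m\int\frac{d\mu_{\mathbf k}(E)}{E-z}. \tag{8}$$

The line $\mu_{\mathbf k}$ has unit total weight. In a ferrimagnet it has a negative part of weight $O(k^2)$, due to modes of opposite chirality. In a ferromagnet with equal spins it is the spectral function of Ref. [1], up to normalization.

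We define the width $\gamma_\delta(\mathbf k)$ as the smallest half-length of an interval that carries weight at least $1-\delta$. For a Lorentzian and small $\delta$, this is the full width divided by $\pi\delta$.

We work in the shell $k_0\le|\mathbf k|\le2k_0$ and define a static magnon energy $\varepsilon_{\mathbf k}$ by

$$\chi(\mathbf k,-k_0^2)=\frac{m}{\varepsilon_{\mathbf k}+k_0^2}. \tag{9}$$

Thus $\varepsilon_{\mathbf k}/k^2$ is the spin stiffness deduced from the static response in a weak field, in the spirit of Ref. [4].

**Theorem 2.** *Assume (H1) and (H2), and fix $s$ and $d>0$. For every sufficiently small $\delta$ there is $b>0$ such that the following holds for all sufficiently small $k_0$ and all $0<\eta\le\delta k_0^2$. If the wavevectors in the shell with*

$$|\partial_s\varepsilon_{\mathbf k}|\ge dk_0^2\qquad\text{and}\qquad\gamma_\delta(\mathbf k)<\eta$$

*fill a volume $\theta k_0^3$, then*

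$$\eta\ \ge\ b\,\theta\,a\,k_0^3\int_{\eta/k_0}^{k_0}q^{\alpha-2}\,dq. \tag{10}$$

The right-hand side has the form of the golden rule, with a vertex of order $k^2$ and a velocity of order $k$. The integral over momentum transfer is cut off at the inverse mean free path.

Solving Eq. (10) for $\eta$ gives the last column of Table I. Among the wavevectors that satisfy the slope condition, all but an arbitrarily small fraction of the shell have $\gamma_\delta$ at least a constant times the listed law. The constant depends on the fraction that is excluded.

| Defect correlation | Eq. (6) | Eq. (10) |
|---|---|---|
| $r^{-\alpha}$, $0<\alpha<1$ | $k^{(4-\alpha)/(2-\alpha)}$ | $k^{(4-\alpha)/(2-\alpha)}$ |
| $1/r$ | $k^3$ | $k^3\ln(1/k)$ |
| $r^{-\alpha}$, $1<\alpha<2$ | $k^{(4-\alpha)/(2-\alpha)}$ | $k^{2+\alpha}$ |
| $r^{-\alpha}$, $2\le\alpha<3$ | none | $k^{2+\alpha}$ |
| Uncorrelated | none | $k^5$ |

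*Table I. Lower bounds on the long-wavelength linewidth, up to constants. Equation (6) concerns the interquartile width at some concentration in a window. Equation (10) concerns $\gamma_\delta$ at a fixed concentration.*

The slope condition says that the stiffness varies with concentration. Since $|\partial_s\varepsilon_{\mathbf k}|$ is at most of order $k_0^2$, the condition holds on a fixed fraction of any window across which the static stiffness changes.

For the ferrimagnet of Ref. [1] with A-site vacancies, the condition is automatic for narrow lines (see Methods). In that model, the last column of Table I holds at every vacancy concentration between zero and one, with no further hypothesis.

## DISCUSSION

We obtained lower bounds on magnon linewidths in infinite solids with correlated defects of finite strength and concentration. Theorem 1 covers the general paraunitary problem. Theorem 2 shows that, in the collinear magnets it covers, multiple scattering cannot make typical long-wavelength lines parametrically narrower than the golden rule predicts.

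These results change the picture suggested by the supercell spectra of Ref. [1]. For $1/r$ correlations the width exceeds the $k^5$ law of uncorrelated defects [2,3] by a factor at least of order $k^{-2}$, or $k^{-2}\ln(1/k)$ under the hypotheses of Theorem 2. The same correlations that sharpen short-wavelength magnons must therefore broaden long-wavelength ones. There is no conflict with the linewidths reported in Ref. [1], which refer to large wavevectors. The logarithm comes from momentum transfers far below $k$, and a periodic cell of side $L$ contains none below about $2\pi/L$.

Our bounds are one-sided. We have not proved matching upper bounds, and the $k^5$ law in the comparison above is taken from the literature. We have also not evaluated the constants, so we do not predict the crossover wavevector in iron. The proofs use the Gaussian construction of Eq. (1), and (H1) excludes long-range elastic, dipolar and exchange tails.

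Within these limits, the concentration dependence of a magnon energy and the tail of the defect correlations together restrict how long the magnon can remain coherent. The proof of Theorem 1 uses nothing specific to spins, so it applies to any stable quadratic boson Hamiltonian that satisfies (H1).

## METHODS

Below, $C$ denotes a constant that may change between occurrences, and $X\gtrsim Y$ means $X\ge Y/C$.

**Bloch fields & the infinite-volume limit**

The matrix $\mathcal L=M^{1/2}\Phi M^{1/2}$ is Hermitian, with $\|\mathcal L\|\le W$. For $E_n\neq0$, its orthonormal eigenvectors are $M^{1/2}\mathcal T_n/\sqrt{|E_n|}$. Since $M\mathcal T_n=E_n\Phi\mathcal T_n$, Eq. (3) is the normalized spectral measure of $\mathcal L$ in the vector $M^{1/2}u_{\mathbf k}$. The identity $M^{1/2}f(\mathcal L)M^{1/2}=Mf(\Phi M)$ then gives Eq. (4).

If $f$ has degree at most $n$, the numerator of Eq. (4) is a sum of translates of

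$$X_f=u_{\mathbf k}(\mathbf 0)^\dagger\,[Mf(\Phi M)u_{\mathbf k}](\mathbf 0),$$

which depends only on labels within distance $C(n+1)$. In a periodized cube of side $L$, a fraction $O(n/L)$ of the terms feels the boundary. The labels are ergodic because $g$ has a spectral density. Hence Eq. (4) tends almost surely to $\mathbb EX_f/\mathbb EX_1$. All the spectra lie in $[-W,W]$, so convergence of moments gives weak convergence of $A_{\mathbf k}$.

In the infinite solid we use the standard space of stationary fields [17]. A *Bloch field* of wavevector $\mathbf k$ is $e^{i\mathbf k\cdot\mathbf x}$ times a square-integrable function of the labels as seen from $\mathbf x$. Its inner product is $\langle\phi,\psi\rangle=\mathbb E\,\phi(\mathbf 0)^\dagger\psi(\mathbf 0)$, with norm $\|\cdot\|$. Inequalities between finite-range operators carry over to Bloch fields, as one sees by truncating a field to a large cube and dividing by the volume.

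**Response inequality**

Let $X$ be a function of finitely many labels. Let $X^{\mathbf y,0}$ and $X^{\mathbf y,1}$ be its values with $\sigma_{\mathbf y}$ set to zero and one. Conditioning on $g$ shows that the response of $\mathbb EX$ to the threshold at $\mathbf y$ is

$$\Lambda_{\mathbf y}=\mathbb E\big[F'(g_{\mathbf y}+s)\,(X^{\mathbf y,1}-X^{\mathbf y,0})\big],$$

which is a form of Russo's formula [18]. With $\hat\Lambda(\mathbf q)=\sum_{\mathbf y}\Lambda_{\mathbf y}e^{i\mathbf q\cdot\mathbf y}$, we have $\partial_s\mathbb EX=\hat\Lambda(\mathbf 0)$ and

$$Q\equiv\int_{\rm BZ}\frac{d^3q}{(2\pi)^3}\,\tilde R(\mathbf q)\,|\hat\Lambda(\mathbf q)|^2\ \le\ \mathbb E|X|^2. \tag{11}$$

This is a classical type of Gaussian lower bound [19]. To prove it, integrate by parts in $g$ to get $\mathbb E[Xg_{\mathbf x}]=\sum_{\mathbf y}R(\mathbf x-\mathbf y)\Lambda_{\mathbf y}$. The variable $Y=\sum_{\mathbf y}\Lambda_{\mathbf y}^*g_{\mathbf y}$ therefore satisfies $\mathbb E[XY]=\mathbb E|Y|^2=Q$, and the Cauchy–Schwarz inequality gives Eq. (11).

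The same statements hold for any continuous $X$ with $\sum_{\mathbf y}\sup|X^{\mathbf y,1}-X^{\mathbf y,0}|<\infty$. Indeed, if we freeze the labels outside a growing cube, the corresponding $\hat\Lambda$ converge uniformly.

**Proof of Theorem 1**

*1. Local observables.* Suppose $X$ depends only on labels within distance $L\ge1$. Let $h_L(\mathbf y)=h(\mathbf y/L)$, where $h$ is smooth, compactly supported and equal to one on the unit ball. Then $\partial_s\mathbb EX=\sum_{\mathbf y}\Lambda_{\mathbf y}h_L(\mathbf y)$.

Parseval's identity gives $\int|\hat h_L|^2\le CL^3$ and $\int|\mathbf q|^4|\hat h_L|^2\le C/L$. By Hölder's inequality, $\int|\mathbf q|^{3-\alpha}|\hat h_L|^2\le CL^\alpha$. Cauchy–Schwarz with Eqs. (2) and (11) now yields

$$|\partial_s\mathbb EX|^2\le CQ\int\frac{|\hat h_L|^2}{\tilde R}\le\frac{CL^\alpha}{a}\,\mathbb E|X|^2. \tag{12}$$

*2. Polynomial averages.* Let $f$ have degree at most $n$, with $n\ge1$ and $|f|\le1$ on $[-W,W]$. Then

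$$\mathbb E|X_f|^2\le u_{\max}^2\,\|M^{1/2}f(\mathcal L)M^{1/2}u_{\mathbf k}\|^2\le u_{\max}^2W\bar M.$$

Applying Eq. (12) to $X_f$ and $X_1$, and using the quotient rule, gives

$$\Big|\partial_s\int fA_{\mathbf k}\,dE\Big|\le C\sqrt{\kappa n^\alpha/a}. \tag{13}$$

*3. Polynomial steps.* Put $\tau=(p_+-p)/3$. For any $E_0$ and $n\geq1$ there is a polynomial $f$ of degree at most $n$ such that, on $[-W,W]$:

- $0\le f\le1$;
- $f\ge1-\tau$ for $E\le E_0$;
- $f\le\tau$ for $E\ge E_0+CW/n$.

To construct it, write $E=W\cos\vartheta$ and convolve the indicator of $E\le E_0+CW/(2n)$ with the Fejér kernel in $\vartheta$. This kernel is positive, and its mass beyond an angle $\vartheta_0$ is $O(1/(n\vartheta_0))$.

*4. Comparing concentrations.* Let $|s'-s|\le\ell$, where $\ell=C^{-1}\sqrt{a/(\kappa n^\alpha)}$ is small enough that Eq. (13) limits the change of $\int fA_{\mathbf k}$ to $\tau$. Take $E_0=E_{p_+}(s)$. The cumulative weight at $s'$ up to $E_0+CW/n$ is then at least $p_+-3\tau=p$. Therefore

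$$E_p(s')\le E_{p_+}(s)+CW/n\le E_p(s)+\Gamma_{\max}+CW/n. \tag{14}$$

The same holds with $s$ and $s'$ exchanged. For any positive $\eta\in[\Gamma_{\max},2W]$, choose $n=\lceil2W/\eta\rceil$ and cross the window in at most $1+\Delta s/\ell$ steps. This gives

$$\Delta E\le C\eta\left[1+\Delta s\,\sqrt{\kappa/a}\,\,(W/\eta)^{\alpha/2}\right].$$

One of the two terms is at least $\Delta E/2$. Letting $\eta$ decrease to $\Gamma_{\max}$ proves Eq. (5).

*5. Ferromagnets.* Let $H$ be the particle block, with $0\le H\le W$, and let $u$ have entries $\sqrt{S_i}$. Take $X_f=u_{\mathbf k}(\mathbf 0)^\dagger[f(H)u_{\mathbf k}](\mathbf 0)$. Step 2 holds with $\kappa=\sup_s u_{\max}^2/\mathbb E|u|^2$, which is independent of $k$.

In step 3, write instead $E=W\sin^2(\vartheta/2)$. The polynomial then resolves $y=\sqrt E$ to within $C\sqrt W/n$. So step 4 applies to the quantiles of $y$, with $\sqrt W$ in place of $W$.

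It also applies to $\tilde y=\max(y,y_0)$, because this map is increasing and does not expand distances. Choose $y_0$ as the smaller of the two end-point medians of $y$. Both $y_0$ and the displacement of the median are of order $k$, so the largest width in $\tilde y$ is $\tilde\Gamma\gtrsim k^{2/(2-\alpha)}$. Since $\Gamma_{\max}\ge2y_0\tilde\Gamma$, Eq. (6) follows. ∎

**Proof of Theorem 2**

We take $k_0^2\le\delta$. Until the last paragraph, constants are independent of $\delta$, $\eta$ and $k_0$.

*1. Spectral representation.* By (H2), for small $k_0$ the product

$$(\phi,\psi)_*=\langle\phi,(K/k_0^2+N)\psi\rangle$$

is positive, and $\|\psi\|_*^2$ is comparable to $\|\psi\|^2+\|\nabla\psi\|^2/k_0^2$. The operator $T=(K/k_0^2+N)^{-1}N$ is self-adjoint for this product. Its spectrum lies in $[-Ck_0^2,1]$, because $-K/\lambda\le N\le K/k_0^2+N$.

A spectral value $t$ corresponds to the energy $E=k_0^2(1/t-1)$. In particular,

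$$\psi_{\mathbf k}(z)\equiv(K-zN)^{-1}Ne_{\mathbf k}$$

is the function $1/(E-z)$ of $T$, applied to $e_{\mathbf k}$. Let $\rho$ be the spectral measure of $T$ in $e_{\mathbf k}$. Its mass is $\|e_{\mathbf k}\|_*^2\le C$, and $m\,d\mu_{\mathbf k}=t\,d\rho$.

Define the static mode

$$\phi_{\mathbf k}=(\varepsilon_{\mathbf k}+k_0^2)\,\psi_{\mathbf k}(-k_0^2)=Te_{\mathbf k}/\bar t,\qquad \bar t=\frac{k_0^2}{\varepsilon_{\mathbf k}+k_0^2}=\frac1m\int t^2d\rho.$$

Since $\int t\,d\rho=m\ge\lambda$, Cauchy–Schwarz gives $1/C\le\bar t\le C$. Hence $|\varepsilon_{\mathbf k}|\le Ck_0^2$ and $\|\phi_{\mathbf k}\|_*\le C$.

*2. Sharp lines.* Call $\mathbf k$ *sharp* if some interval $I=[E_{\mathbf k}-\eta,E_{\mathbf k}+\eta]$ has $\mu_{\mathbf k}(I)\ge1-\delta$. Let $v_{\mathbf k}$ be the spectral projection of $e_{\mathbf k}$ onto $I$.

Outside $I$ we have $\int t\,d\rho\le m\delta$. Since $t\ge-Ck_0^2$, also $\int|t|\,d\rho\le C\delta$ there. Inside $I$, $\int t\,d\rho\ge m/2$, so $I$ contains a point with $t\gtrsim1$. Thus $-\eta\le E_{\mathbf k}\le Ck_0^2$, and $t$ varies by $O(\delta)$ on $I$. It follows that

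$$\varepsilon_{\mathbf k}=E_{\mathbf k}+O(\delta k_0^2).$$

It also follows that if $|f|\le C|t|$ on the spectrum and $f=\beta+O(\sqrt\delta)$ on $I$, then

$$\|f(T)e_{\mathbf k}-\beta v_{\mathbf k}\|_*\le C\sqrt\delta. \tag{15}$$

The choice $f=t/\bar t$ gives $\|\phi_{\mathbf k}-v_{\mathbf k}\|_*\le C\sqrt\delta$. The remainder $r=e_{\mathbf k}-v_{\mathbf k}$ obeys $\langle r,Nr\rangle\le m\delta$ and $\langle r,Kr\rangle\le Ck_0^2$. The second inequality of (H2) then gives

$$\|v_{\mathbf k}-e_{\mathbf k}\|+\|\phi_{\mathbf k}-e_{\mathbf k}\|\le C\sqrt\delta. \tag{16}$$

Now put $\zeta=\eta/\sqrt\delta\le\sqrt\delta\,k_0^2$ and $z=E_{\mathbf k}\pm i\zeta$. Let $\mathbf k'$ be sharp, with $|E_{\mathbf k'}-E_{\mathbf k}|\le\zeta$. The function $f=\zeta/(E-z)$ satisfies

$$\frac{|f|}{|t|}\le\frac{\zeta+|z+k_0^2|}{k_0^2}\le C.$$

On the interval of $\mathbf k'$ it differs from $\beta=\zeta/(E_{\mathbf k'}-z)$ by at most $\eta/\zeta=\sqrt\delta$. Equation (15) gives

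$$\|\zeta\psi_{\mathbf k'}(z)-\beta\phi_{\mathbf k'}\|_*\le C\sqrt\delta,\qquad 2^{-1/2}\le|\beta|\le1. \tag{17}$$

This includes the case $\mathbf k'=\mathbf k$.

*3. Neighboring wavevectors.* Let $\mathbf k'=\mathbf k+\mathbf q$ lie in the shell, with $|\mathbf q|\le k_0$. Let $\omega$ denote multiplication by $e^{i\mathbf q\cdot\mathbf x}$. The identity

$$\phi^\dagger[K,\omega]\psi=\tfrac12\sum_{ij}K_{ij}(\omega_j-\omega_i)(\phi_i^*\psi_j-\phi_j^*\psi_i)$$

contains one factor of order $|\mathbf q|$ and one tilt difference. Therefore

$$|\langle\phi,[K,\omega]\psi\rangle|\le C|\mathbf q|k_0\,\|\phi\|_*\|\psi\|_*. \tag{18}$$

We have $Te_{\mathbf k'}-\omega Te_{\mathbf k}=-(K+k_0^2N)^{-1}[K,\omega]Te_{\mathbf k}$ and $\bar t=\langle e_{\mathbf k},NTe_{\mathbf k}\rangle/m$. With Eq. (18), these give

$$\|\phi_{\mathbf k'}-\omega\phi_{\mathbf k}\|_*\le C|\mathbf q|/k_0. \tag{19}$$

If both wavevectors are sharp, then $\|(K-E_{\mathbf k}N)v_{\mathbf k}\|\le C\eta$, and likewise at $\mathbf k'$. Thus

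$$\langle v_{\mathbf k'},[K,\omega]v_{\mathbf k}\rangle=(E_{\mathbf k'}-E_{\mathbf k})\langle v_{\mathbf k'},N\omega v_{\mathbf k}\rangle+O(\eta).$$

The overlap is $m+O(\sqrt\delta)$ by Eq. (16). Using Eq. (18), we obtain

$$|E_{\mathbf k'}-E_{\mathbf k}|\le C(|\mathbf q|k_0+\eta). \tag{20}$$

*4. The exact defect vertex.* Let superscripts 0 and 1 give the value of the label at the origin. Put $\Delta K=K^1-K^0$ and $\Delta N=N^1-N^0$, both supported near the origin, and define

$$V(\phi,\psi)=\mathbb E\big[F'\,\phi^{0\dagger}\Delta K\,\psi^1\big],\qquad U(\phi,\psi)=\mathbb E\big[F'\,\phi^{0\dagger}\Delta N\,\psi^1\big],$$

with $F'=F'(g_{\mathbf 0}+s)$. We have $F'^2\le CF(1-F)$, and $1-F$ and $F$ are the conditional probabilities of the two label values. Cauchy–Schwarz therefore gives

$$|U(\phi,\psi)|\le C\|\phi\|\|\psi\|,\qquad |V(\phi,\psi)|\le Ck_0^2\|\phi\|_*\|\psi\|_*. \tag{21}$$

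The second bound holds because $\Delta K$ acts only on tilt differences.

Let $X$ be the sum of $N\psi_{\mathbf k}(z)$ over the sites of the origin cell, so that $\mathbb EX=\chi(\mathbf k,z)$. For nonreal $z$ and for $z=-k_0^2$, the argument of step 1 shows that $G=(K-zN)^{-1}$ is bounded uniformly over configurations. A bounded inverse of a bounded finite-range matrix has exponentially decaying elements [20]. Hence the response inequality applies to $X$.

The resolvent identity gives

$$\Delta(NGN)=\Delta N\,G^1N^1+N^0G^0\Delta N-N^0G^0(\Delta K-z\Delta N)G^1N^1.$$

By stationarity, $\hat\Lambda(\mathbf q)=\mathbb E[F'\,e_{\mathbf k'}^\dagger\Delta(NGN)e_{\mathbf k}]$. Consequently,

$$\hat\Lambda(\mathbf q)=-(V-zU)\big(\psi_{\mathbf k'}(z^*),\psi_{\mathbf k}(z)\big)+U\big(e_{\mathbf k'},\psi_{\mathbf k}(z)\big)+U\big(\psi_{\mathbf k'}(z^*),e_{\mathbf k}\big). \tag{22}$$

This formula contains all orders of scattering. We use it twice.

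First, take $\mathbf q=0$ and $z=-k_0^2$, so that the left side is the $s$-derivative of Eq. (9). Dropping the index $\mathbf k$ and writing $m'=\partial_sm=U(e,e)$, we find

$$m\,\partial_s\varepsilon=V(\phi,\phi)+k_0^2U(\phi,\phi)+(\varepsilon+k_0^2)\big[m'-U(e,\phi)-U(\phi,e)\big].$$

This shows that $|\partial_s\varepsilon_{\mathbf k}|\le Ck_0^2$ throughout the shell. For sharp $\mathbf k$, each value of $U$ is $m'+O(\sqrt\delta)$ by Eq. (16). Hence

$$m\,\partial_s\varepsilon_{\mathbf k}=(V-\varepsilon_{\mathbf k}U)(\phi_{\mathbf k},\phi_{\mathbf k})+O(\sqrt\delta\,k_0^2). \tag{23}$$

Second, take $z=E_{\mathbf k}+i\zeta=\varepsilon_{\mathbf k}+O(\sqrt\delta\,k_0^2)$. Let $\mathcal S$ be the set of wavevectors in the theorem. Call $\mathbf k,\mathbf k'\in\mathcal S$ *partners* if $|\mathbf q|\le\sqrt\delta\,k_0$ and $|E_{\mathbf k'}-E_{\mathbf k}|\le\zeta$.

For partners, multiply Eq. (22) by $\zeta^2$. Its last two terms are then $O(\zeta)$. In the first term, we replace the two resonant fields by static modes using Eq. (17), and replace $\phi_{\mathbf k'}$ by $\omega\phi_{\mathbf k}$ using Eq. (19). We then drop $\omega$, which is $1+O(|\mathbf q|)$ near the origin. By Eq. (21), each replacement costs $O(\sqrt\delta\,k_0^2)$. Equation (23) now gives

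$$\zeta^2|\hat\Lambda(\mathbf q)|\ge 2^{-1/2}\,m\,|\partial_s\varepsilon_{\mathbf k}|-C\sqrt\delta\,k_0^2\gtrsim dk_0^2,$$

provided $\delta$ is small enough in terms of $d$. Equation (17) also gives $\mathbb E|X|^2\le C/\zeta^2$. The response inequality therefore yields, for every $\mathbf k\in\mathcal S$,

$$\zeta^2\gtrsim a\,d^2k_0^4\int_{\text{partners of }\mathbf k}|\mathbf k'-\mathbf k|^{\alpha-3}\,d^3k'. \tag{24}$$

*5. Counting partners.* Consider the scales $q_j=2^{-j}\sqrt\delta\,k_0$, with $j\ge0$, that satisfy $q_j\ge\zeta/k_0$. There is at least one, since $\eta\le\delta k_0^2$.

For each $j$, cover the shell by at most $C(k_0/q_j)^3$ disjoint cubes of diameter $q_j$. By Eq. (20), the energies of the sharp wavevectors in one cube occupy at most $Cq_jk_0/\zeta$ bins of length $\zeta$. This divides $\mathcal S$ into at most $Ck_0^4/(q_j^2\zeta)$ classes, and any two members of a class are partners. By Cauchy–Schwarz, the partner pairs with $|\mathbf q|\le q_j$ have measure

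$$\gtrsim|\mathcal S|^2\,q_j^2\,\zeta/k_0^4.$$

For $\alpha<3$, summing a geometric series gives $|\mathbf q|^{\alpha-3}\gtrsim\sum_{j:\,q_j\ge|\mathbf q|}q_j^{\alpha-3}$. For $\alpha=3$ we keep only $j=0$. Integrating Eq. (24) over $\mathbf k\in\mathcal S$, with $|\mathcal S|=\theta k_0^3$, gives

$$\zeta\gtrsim\theta\,a\,d^2k_0^3\sum_jq_j^{\alpha-1}.$$

The sum is at least a $\delta$-dependent constant times $\int_{\eta/k_0}^{k_0}q^{\alpha-2}dq$. Since $\zeta=\eta/\sqrt\delta$, this proves Eq. (10). ∎

**Vacancies in the model ferrimagnet**

The model of Ref. [1] has $N_{\rm B}=7/2$ and $N_{\rm A}=-3/2$. Its couplings satisfy $J_{\rm AA},J_{\rm BB}>0>J_{\rm AB}$, so every bond in Eq. (7) is positive. We attach a vacant A site by keeping its bond to the B atom of its own cell.

The B–B bonds and these A–B bonds are always present, which gives the first inequality of (H2). The second holds because

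$$\tfrac72|\psi_{\rm B}|^2-\tfrac32|\psi_{\rm A}|^2+C|\psi_{\rm A}-\psi_{\rm B}|^2$$

is positive definite for large $C$. Creating a vacancy gives $\Delta K\le0$ and increases the net spin, so $m'>0$.

Let $\mathbf k$ be sharp, and drop its index. Subtracting the equations for $\phi^1$ and $\phi^0$ gives

$$\phi^1-\phi^0=G_0\,(j-\Delta K\phi^0),\qquad j=\Delta N\big[(\varepsilon+k_0^2)e-k_0^2\phi^1\big],$$

where $G_0=(K^1+k_0^2N^0)^{-1}$. The argument for (H2) also applies to the pair $K^1,N^0$, so $K^1+k_0^2N^0\gtrsim\nabla^\dagger\nabla$. Thus $G_0$ is positive, and its elements are bounded because the lattice Green's function is finite in three dimensions. We have

$$\phi^{0\dagger}\Delta K\phi^1=\phi^{0\dagger}\Delta K\phi^0-(\Delta K\phi^0)^\dagger G_0(\Delta K\phi^0)+(\Delta K\phi^0)^\dagger G_0\,j.$$

The first two terms are non-positive. The third contributes $O(k_0^3)$ to $V$, by the estimate used for Eq. (21). Equation (23) therefore gives

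$$m\,\partial_s\varepsilon\le-\varepsilon\,m'+C\sqrt\delta\,k_0^2.$$

It remains to bound $\varepsilon$ from below. By (H2) and Eq. (16),

$$\langle v,Kv\rangle\ge\lambda\,|\mathbb E\,\nabla v(\mathbf 0)|^2\gtrsim k_0^2.$$

Also $\langle v,Kv\rangle\le(E_{\mathbf k}+\eta)(m+C\delta)$, so $\varepsilon\gtrsim k_0^2$. For small $\delta$, every sharp wavevector thus satisfies the slope condition, with a value of $d>0$ that depends only on $s$. ∎

**Data and code availability.** This work is analytical, and no data or code were produced.
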